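\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\nn}{\nonumber}
\newcommand{\B}{\mathcal B}

\title{Analytic leading-$n_l$ QCD corrections to top quark pair production
in electron-positron collisions at N$^3$LO and to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total cross section of $e^+e^-\to t\bar t$ is known analytically through
next-to-next-to-leading order (NNLO) in QCD. We extend the analytic result to
every order for the terms with the largest number of light-quark loops,
$\alpha_s^{n+1}n_l^n$. Both the vector and the axial-vector coupling of the top
quark are treated, with exact mass dependence. The generating function of these
terms is reduced to five master integrals that obey a canonical differential
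equation, in which the Borel parameter takes the place of the dimensional
regulator. All boundary constants are derived in closed form. It follows that
the coefficient of $\alpha_s^{n+1}n_l^n$ consists of harmonic polylogarithms of
weight at most $n+2$. We give the four-loop (N$^3$LO) coefficient explicitly,
together with all-order results for the threshold and high-energy limits and
for all moments.
\end{abstract}

\section{Introduction}

An electron-positron collider running at and above the $t\bar t$ threshold would
measure the mass and the electroweak couplings of the top quark with high
precision. The total cross section is the simplest observable in this programme,
and its QCD corrections have a long history.

The NLO correction was obtained in ref.~\cite{JLZ}. The NNLO correction was
reconstructed from expansions \cite{CKS} and later computed numerically
\cite{GZ,CDHBS}. Its part proportional to the number $n_l$ of massless flavours
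was found analytically early on \cite{HKT,HT}. Chen, Wang and Wang \cite{CWW}
gave the complete NNLO result in analytic form. At N$^3$LO the threshold region
was treated in ref.~\cite{BKMPPS}, and the full cross section is available as a
set of matched power series with numerical coefficients \cite{CGHLM}. The
double-fermionic part of the vector correlator had been computed before through
expansions and numerical integration \cite{CS}. Analytic results beyond NNLO
exist for insertions into the gluon line that contain at most one logarithm of
the gluon virtuality \cite{DB}. This excludes the $n_l^2$ term.

The terms $\alpha_s^{n+1}n_l^n$ define the large-$\beta_0$ limit \cite{Beneke}.
To all orders, they are known for massless quarks \cite{Beneke93,Broadhurst},
for the virtual corrections to massive quark production \cite{BC,Grozin}, and
for individual Taylor coefficients of the correlator at zero momentum. Grozin
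and Sturm \cite{GS} computed the first two vector moments. Boito, Mateu and
Rodrigues \cite{BMR} reached the twelfth and included the other currents,
working one moment at a time.

Here we obtain these terms for the total cross section at any energy. The main
result is eq.~\eqref{eq:main}, which generates every order, and its expansion in
section~\ref{sec:n3lo} gives the $n_l^2$ part of the N$^3$LO correction. To our
knowledge the analytic form is new at N$^3$LO, and from N$^4$LO on the mass
dependence was not known even numerically. The other colour structures at these
orders are not computed.

The dispersive method of refs.~\cite{HKT,HT} starts from a gluon of fixed mass,
for which the three-body phase space is elliptic. We integrate over the gluon
virtuality first and apply integration by parts \cite{CT} and differential
equations \cite{Kotikov,Henn} to the Borel transform itself. The resulting
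system is small, and the entire calculation is done by hand.

Section~\ref{sec:frame} expresses the corrections through scalar integrals, and
section~\ref{sec:master} computes the master integrals. The analytic results are
in section~\ref{sec:res}. Their limits and moments are derived and compared with
the literature in sections~\ref{sec:exp} and~\ref{sec:mom}, and
section~\ref{sec:con} concludes. The reduction identities are proved in
appendix~\ref{app}.

\section{Calculation framework}
\label{sec:frame}

Let $m_t$ be the pole mass, and write
\begin{equation}
z=\frac{s}{m_t^2},\qquad x=\frac1z,\qquad \beta=\sqrt{1-4x},\qquad
\theta=z\frac{\partial}{\partial z}.
\end{equation}
We consider the part of the cross section in which the electroweak boson couples
to the top quark, called $Vt\bar t$ in ref.~\cite{CWW}. It is determined by the
spectral functions of the vector ($V$) and the transverse axial-vector ($A$)
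correlator, $R^{V,A}=\sum_n(\alpha_s/\pi)^nR^{V,A}_n$. We treat both at once by
setting $\kappa=0$ for $V$ and $\kappa=1$ for $A$. The normalization is
\begin{equation}
R_0=\rho\,\beta,\qquad \rho=\frac{\ell}{z},\qquad \ell=z+2-6\kappa .
\end{equation}
The relative corrections to the three electroweak channels are
\begin{equation}
X_n^{\gamma\gamma}=X_n^{\gamma Z}=\frac{R^V_n}{R^V_0},\qquad
X_n^{ZZ}=\frac{c_{\rm vec}^2R^V_n+c_{\rm axi}^2R^A_n}
              {c_{\rm vec}^2R^V_0+c_{\rm axi}^2R^A_0},
\end{equation}
where $c_{\rm vec}$ and $c_{\rm axi}$ are the $Zt\bar t$ couplings.

The highest power of $n_l$ in $R_{n+1}$ is $n_l^n$. It arises from the two-loop
self-energy diagrams with $n$ massless quark loops inserted into the gluon line.
Singlet diagrams and diagrams with a second top loop carry lower powers. For the
same reason it does not matter whether $\alpha_s$ has $n_l$ or $n_l+1$ flavours.

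We use the standard Borel representation of such chains \cite{Beneke,GS}. For a
quantity that needs only coupling renormalization, such as $R$ in terms of the
pole mass, one replaces the gluon denominator $-k^2$ by $(-k^2)^{1+u}$ in the
one-gluon correction, including the mass counterterm, and works in four
dimensions. Set $m_t=1$ and call the result
$C_F\frac{\alpha_s}{4\pi}\B(z,u)$. Then, for the $\overline{\rm MS}$ coupling,
\begin{equation}
R_{n+1}\Big|_{n_l^n}=\frac{C_F}{4}\Big(-\frac{T_Fn_l}{3}\Big)^{n}
\frac{\partial^n}{\partial u^n}\Big[e^{uL_m}\B(z,u)\Big]_{u=0},
\qquad L_m=\ln\frac{\mu^2}{m_t^2}+\frac53 .
\label{eq:borel}
\end{equation}
The longitudinal part of the chain cancels in the sum of diagrams, so we use the
Feynman-gauge numerator. We abbreviate
\begin{equation}
u_1=1-u,\qquad u_2=2-u,\qquad \hat X=\frac1\pi\,{\rm Im}\,X(z+i0),
\end{equation}
and introduce two factors that will belong to the two- and three-particle cuts,
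\begin{equation}
A_2=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)},\qquad
A_3=\frac{\Gamma(1-u)\Gamma(1-2u)}{\Gamma(1+u)\Gamma(1-4u)} .
\end{equation}

Let $q$ be the external momentum and $k$ the gluon momentum, with $q^2=z$ and
$k^2=t$. The quark momenta are $p_1=l$, $p_2=l+q$, $p_3=l+k$ and $p_4=l+q+k$,
and the denominators are $D_i=1-p_i^2$. For spacelike $q$ and $k$ define
\begin{equation}
I_{n_1n_2n_3n_4}(z,t)=\Big\langle\int\frac{d^4l}{i\pi^2}\,
\frac{1}{D_1^{n_1}D_2^{n_2}D_3^{n_3}D_4^{n_4}}\Big\rangle ,
\end{equation}
where the brackets average over the Euclidean directions of $q$ and $k$. We need
\begin{equation}
S=I_{0110},\qquad T=I_{1110},\qquad W=I_{2110},\qquad K=I_{1111},
\end{equation}
and the integral $Y$, which is $T$ with the numerator
$-2q\cdot k=D_1+D_4-D_2-D_3$. The remaining loop integration is a Mellin
transform,
\begin{equation}
\int\frac{d^4k}{i\pi^2}\frac{X}{(-k^2)^{1+u}}=\int_0^\infty dy\,y^{-u}X(z,-y).
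\label{eq:mellin}
\end{equation}
As usual it is defined by analytic continuation in $u$, so pure powers of $t$
integrate to zero. The sign $\simeq$ means equality up to such terms and up to
Laurent polynomials in $z$, which have no discontinuity. The $l$ integrals
diverge at most logarithmically, with constant residues. The $O(d-4)$ parts of
the traces therefore produce only terms of this kind.

With an anticommuting $\gamma_5$, the contracted vertices
$\gamma^\mu\otimes\gamma_\mu$ and $\gamma^\mu\gamma_5\otimes\gamma_\mu\gamma_5$
differ by a sign $\eta=\pm1$ of the mass on lines 2 and 4. To remove the
longitudinal part of the axial-vector correlator we also need the pseudoscalar
vertex $i\gamma_5$, labelled $P$. The sum of the two-loop diagrams has the
integrand
\[
\frac{N_a}{D_1D_2D_3D_4}+\frac{2N_b}{D_1^2D_2D_3},
\]
where the traces, divided by four, are
\begin{align}
N_a^\eta&=-8(p_1\!\cdot\! p_4)(p_2\!\cdot\! p_3)+4p_1\!\cdot\! p_3
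 +4p_2\!\cdot\! p_4-8+4\eta\,(p_1+p_3)\!\cdot\!(p_2+p_4),\nn\\
N_a^P&=4(p_1\!\cdot\! p_2-1)(p_3\!\cdot\! p_4-1)-2z,\nn\\
N_b^\eta&=4\eta\,r_s-2r\!\cdot\! p_2,\qquad N_b^P=r\!\cdot\! p_2-r_s .
\end{align}
Here $(\slashed p_1+1)(4-2\slashed p_3)(\slashed p_1+1)=r_s+\slashed r$, with
$r_s=8-4D_1-4p_1\!\cdot\! p_3$ and $r=(8-4p_1\!\cdot\! p_3)p_1-2D_1p_3$. The
scalar products are
\begin{align}
2p_1\!\cdot\! p_2&=2-z-D_1-D_2,& 2p_3\!\cdot\! p_4&=2-z-D_3-D_4,\nn\\
2p_1\!\cdot\! p_3&=2-t-D_1-D_3,& 2p_2\!\cdot\! p_4&=2-t-D_2-D_4,\nn\\
2p_1\!\cdot\! p_4&=2-z-t-D_2-D_3,& 2p_2\!\cdot\! p_3&=2-z-t-D_1-D_4 .
\end{align}
The integrals are invariant under the index permutations $(12)(34)$ and
$(13)(24)$. Integration over $l$ thus gives
\begin{align}
F^\eta&\simeq\big[-2(z+t-2)^2-4t+4\eta(4-2z-t)\big]K+8(2-z-t-4\eta)T\nn\\
&\quad+4(z-2+4\eta)(2+t)W-4Y+4S,\nn\\
F^P&\simeq z(z-2)K+4zT-2z(2+t)W+2Y .
\end{align}
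The vector result is $F^{+}$. By the axial Ward identity the transverse
axial-vector result is $F^{-}-4F^P/z$. Both are contained in
\begin{equation}
F\simeq-2\big[(z-2)\ell+2(z-2\kappa)t+t^2\big]K-8(\ell+t)T+4\ell(2+t)W
-4(1+2\kappa x)Y+4S .
\label{eq:F}
\end{equation}

From now on, except at the start of the appendix, each symbol includes the
integration \eqref{eq:mellin}, and $tX$ is the integral $X$ with an extra factor
$k^2$. In the same normalization the one-loop diagram is $\ell$ times the scalar
bubble, and its spectral function is $\ell\beta=zR_0$. The two-loop term is
$-C_F\frac{\alpha_s}{4\pi}F$. The bare mass is
$1-C_F\frac{\alpha_s}{4\pi}\delta_m$ with $\delta_m=6A_2/(uu_2)$ \cite{BB}.
Hence
\begin{equation}
\B=-\frac{\hat F}{z}+2\delta_m\,\theta R_0,\qquad
\theta R_0^V=\frac{12x^2}{\beta},\qquad \theta R_0^A=6x\beta .
\label{eq:BF}
\end{equation}

\section{Calculation of master integrals}
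\label{sec:master}

\subsection{Reduction}

The sunrise integral is elementary. One Feynman parameter for the quark loop
gives
\[
S=\Gamma(1-u)\Gamma(u-1)\int_0^1d\xi\,[\xi(1-\xi)]^{u-1}\,
{}_2F_1\big(1+u,u-1;2;\xi(1-\xi)z\big).
\]
We write $X_j$ for the coefficient of $z^j$ in an integral $X$. Then
\begin{equation}
S_j=\frac{\Gamma(1-u)}{\Gamma(1+u)}\,
\frac{\Gamma(j+u-1)\Gamma(j+u)^2\Gamma(j+u+1)}{\Gamma(2j+2u)\,j!\,(j+1)!}.
\label{eq:Sj}
\end{equation}
Put $E=(\theta+1)S$ and $U=I_{1120}$. Appendix~\ref{app} shows that $T$ and $K$
obey the first-order equations
\begin{align}
\big[(4-z)\theta+2\big]T&\simeq(2\theta+u)S,\label{eq:T}\\
\big[4(\theta+1)-z(\theta+1+u)\big]K&=4U,\qquad
2U\simeq-u_1T+\frac{x}{u}\,\theta E .\label{eq:K}
\end{align}
It also eliminates the other integrals from eq.~\eqref{eq:F}, with the result
\begin{equation}
F\simeq-z^2c_5K+\frac{12u_1}{u_2}\,z\,\theta(\rho T)
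+\frac{4u_1(2+3u)}{u_2}\,\ell\,T
-\frac{4\rho}{uu_2}\big[(2-3u)\theta+3uu_1\big]E+\Sigma ,
\label{eq:Fred}
\end{equation}
where
\begin{align}
c_5&=2\rho(1-2x)+\frac{4u}{u_1}(1-2\kappa x)\beta^2-\frac{2u}{u_2}\beta^4,
\label{eq:c5}\\
\Sigma&=-\frac{4(3-2u)}{u_2^2}\Big[\Big(\frac{1+u}{u_1}+2x\Big)E-uS\Big]
-\frac{4\beta^2}{u_2^2}(\theta-u_1)E
+\kappa\,\frac{8(3-2u)x}{u_2}\Big[\frac{2E}{u_1}-S\Big].
\label{eq:Sigma}
\end{align}

\subsection{Canonical basis}

A convenient function in the sunrise sector is
$G\propto{}_3F_2(u,u,u;1,u+\frac12;\frac z4)$, normalized by
\begin{equation}
G_j=\frac{\Gamma(1-u)}{\Gamma(1+u)}\frac{\Gamma(j+u)^4}{\Gamma(2j+2u)\,j!^2}.
\label{eq:Gj}
\end{equation}
It satisfies
\begin{equation}
(\theta-u_1)E=(\theta+u)G,\qquad z(\theta+u)^3G=2(2\theta+2u-1)\theta^2G .
\label{eq:G}
\end{equation}
Define
\begin{equation}
f_3=\tfrac12\hat G,\quad f_2=\theta f_3,\quad f_1=\beta\,\theta f_2,\quad
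h=\beta f_1+\big[3u-1+2(1-2u)x\big]f_2+u^2f_3 .
\label{eq:h}
\end{equation}
The following contiguity relations involve only $\theta^iG$ with coefficients
rational in $z$. They are verified on the Taylor coefficients \eqref{eq:Sj} and
\eqref{eq:Gj} before taking the discontinuity:
\begin{align}
(\theta+1)h&=u_1\big[u^2f_3-(1-2u)f_2\big],\nn\\
u_1^2\hat E&=zh+u_1(z-4)f_2-2uu_1f_3,\nn\\
u_1^2u_2\hat S&=u_1^2\hat E+2h-2uu_1f_3 .
\label{eq:dict}
\end{align}
Two further functions $f_4$, $f_5$ and a combination $f_6$ are defined by
\begin{equation}
u_1\hat T=\frac{h}{u_1}-\beta\Big(f_4-\frac{A_2}{u}\Big),\qquad
z\hat K=2f_5,\qquad f_6=f_4+\frac{f_1-A_2}{u}.
\label{eq:f456}
\end{equation}
We insert eqs.~\eqref{eq:dict} and \eqref{eq:f456} into eq.~\eqref{eq:T}, using
$(2\theta+u)S=2E-u_2S$ and $[(4-z)\theta+2]\beta=0$. This gives
$\beta\,\theta f_4=u(2f_2+uf_3)$. With the first of eqs.~\eqref{eq:G} we then find
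\begin{align}
2\hat U&=\beta f_6+(3-4x)f_2+uf_3,\nn\\
u_1z\,\theta\hat T+(2\theta-u_1)\hat E&=2uf_3-\frac2\beta\Big(f_4-\frac{A_2}u\Big).
\label{eq:U}
\end{align}
Equation~\eqref{eq:K} becomes $\beta^2\theta f_5+uf_5=-2\hat U$.

In terms of the one-forms
\begin{equation}
\omega_1=d\ln\frac{1+\beta}{1-\beta}=\frac{dz}{z\beta},\quad
\omega_2=d\ln z,\quad \omega_3=d\ln(z-4),\quad \omega_4=\omega_2+2\omega_3,
\end{equation}
these equations and the differential equation for $G$ read
\begin{align}
df_1&=-u\,\omega_4f_1-u^2\omega_1(3f_2+uf_3),\qquad
df_2=\omega_1f_1,\qquad df_3=\omega_2f_2,\nn\\
df_4&=u\,\omega_1(2f_2+uf_3),\qquad
df_5=-\omega_1f_6-\omega_4f_2-u\,\omega_3(f_3+f_5).
\label{eq:de}
\end{align}
For $\boldsymbol\Phi=(f_1,\,uf_2,\,u^2f_3,\,uf_4-A_2,\,u^2f_5)^T$ the system is
canonical in the sense of ref.~\cite{Henn}, with $u$ in the role of $\epsilon$:
\begin{equation}
d\boldsymbol\Phi=u\begin{pmatrix}
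-\omega_4&-3\omega_1&-\omega_1&0&0\\
\omega_1&0&0&0&0\\
0&\omega_2&0&0&0\\
0&2\omega_1&\omega_1&0&0\\
-\omega_1&-\omega_4&-\omega_3&-\omega_1&-\omega_3
\end{pmatrix}\boldsymbol\Phi .
\label{eq:can}
\end{equation}

\subsection{Boundary conditions}

We show that, for small $|u|$ and $z\to4^+$,
\begin{equation}
\big[z(z-4)^2\big]^{u}f_1\to A_3,\qquad f_2,f_3,f_4\to0,\qquad
(z-4)^uf_5\to\frac{\pi\tan\pi u}{u}.
\label{eq:bc}
\end{equation}
These five conditions fix the solution.

Near $z=4$ the hypergeometric function $G$ is a regular function plus
$(4-z)^{3/2-2u}$ times a regular function. Only the second term has a
discontinuity, so $f_3=O(\beta^{3-4u})$ and $f_2=O(\beta^{1-4u})$. The
normalization follows from $G_j=\int_4^\infty dz\,z^{-j-1}\hat G$ at large $j$.
We have
\[
j^2G_j\sim\frac{\Gamma(1-u)}{\Gamma(1+u)}\,\frac{2\sqrt\pi}{4^{j+u}}\,j^{2u-1/2},
\qquad
\int_4^\infty\frac{dz}{z^{j+1}}\,\beta^{2\nu-2}\sim\frac{\Gamma(\nu)}{4^jj^{\nu}} .
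\]
Taking $\nu=\frac12-2u$ and applying the duplication formula gives the condition
on $f_1$. It also gives $f_2\sim2\beta f_1/(1-4u)$. The leading terms of $h$
therefore cancel, and $h=O(\beta^{3-4u})$.

For $T$ and $K$ we use the cutting rules at small negative $u$, where each cut
is infrared finite, and then continue in $u$. On a three-particle cut near
threshold all components of $k$ are $O(\beta^2)$. The gluon line contributes
$\beta^{4-4u}$, the phase space of the quark pair contributes $\beta$, and each
uncut quark propagator contributes $\beta^{-2}$. These cuts are thus
$O(\beta^{3-4u})$ in $\hat T$ and $O(\beta^{1-4u})$ in $\hat K$.

The two-particle cut of $T$ is $\beta$ times the on-shell one-loop integral
\[
\frac1u\int_0^1d\xi\,\xi^u(1-\xi)^{-2u}=\frac{A_2}{uu_1}.
\]
Comparison with eq.~\eqref{eq:f456} shows that $f_4\to0$. The two-particle cuts
of $K$ add up to $2\beta$ times the real part of the on-shell triangle
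\[
\frac{\Gamma(1+u)\Gamma(-2u)}{\Gamma(1-u)}\int_0^1
\frac{d\xi}{[1-\xi(1-\xi)z-i0]^{1+u}} .
\]
At threshold the $\xi$ integral behaves as
$\frac{\sqrt\pi\,\Gamma(u+1/2)}{2\Gamma(1+u)}(1-\frac z4-i0)^{-1/2-u}$. Its phase
has real part $-\sin\pi u$. The duplication and reflection formulas then give
$\hat K\sim\frac{\pi\tan\pi u}{2u}(z-4)^{-u}$, which is the last condition in
eq.~\eqref{eq:bc}.

\section{Analytical QCD corrections}
\label{sec:res}

\subsection{All orders}

By the expression for $U$ in eq.~\eqref{eq:K}, the three middle terms of
eq.~\eqref{eq:Fred} are equal to
\[
-\frac{8(2+3u)}{u_2}\,\ell\,U
+\frac{12\rho}{u_2}\big[u_1z\,\theta T+(2\theta-u_1)E\big]
-\frac{24(1-3\kappa)u_1}{u_2}\,T .
\]
We substitute eqs.~\eqref{eq:f456} and \eqref{eq:U}. The constants $A_2/u$ in the
last two terms cancel the mass counterterm in eq.~\eqref{eq:BF}. We convert
$\hat\Sigma$ with eq.~\eqref{eq:dict} and obtain the main result,
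\begin{equation}
\boxed{\begin{aligned}
\tfrac12\B(z,u)={}&c_5f_5
+\frac{2(2+3u)}{u_2}\,\rho\,\big[\beta f_6+(3-4x)f_2+uf_3\big]
+\frac{6}{u_2}(\theta R_0)f_4\\
&+\frac{12x}{u_2}\Big[\frac{1-3\kappa}{u_1}\,h-u\rho f_3\Big]
+\frac{4\,Q}{u_1^3u_2^3}-\kappa\,\frac{8(3-2u)x}{u_1^3u_2^2}\,Q_A .
\end{aligned}}
\label{eq:main}
\end{equation}
Here $c_5$ and $h$ are given in eqs.~\eqref{eq:c5} and \eqref{eq:h}, the $f_i$
solve eqs.~\eqref{eq:de} and \eqref{eq:bc}, and
\begin{align}
Q={}&(3-2u)(1+2u_1^2x)\,\beta f_1\nn\\
&+\big[2u(3-2u)-(4-12u+31u^2-30u^3+9u^4)x-4u_1^2(5-2u-u^2)x^2\big]f_2\nn\\
&+u\big[u(3-2u)-u_1(4-8u+11u^2-5u^3)x-2u_1^2u_2(5-4u)x^2\big]f_3,\\
Q_A={}&\big[\tfrac12(3-u)-u_1x\big]\beta f_1
+\big[u(3-u)-(2+3u-3u^2)x-2(1-2u)u_1x^2\big]f_2\nn\\
&+u\big[\tfrac12u(3-u)-u_1(2+u)x\big]f_3 .
\end{align}
Every term is regular at $u=0$, because $f_1-A_2=O(u)$. The cancellation of the
ultraviolet and infrared divergences is therefore explicit.

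The system \eqref{eq:de} is solved order by order in $u$ by the iterated
integrals
\begin{equation}
J_{i_1i_2\dots i_n}(z)=\int_4^z\omega_{i_1}\,J_{i_2\dots i_n},\qquad
J_\emptyset=1 .
\end{equation}
Words made only of 3's or only of 4's diverge at the lower limit. They are
defined as $J_3^n/n!$ and $J_4^n/n!$, with $J_3=\ln(z-4)$ and
$J_4=\ln[z(z-4)^2]$. All other words that occur converge.

Since $\omega_2=-d\ln(1-\beta^2)$ and $\omega_3=\omega_2+2\,d\ln\beta$, every $J$
is a combination of harmonic polylogarithms \cite{RV} of $\beta$ and powers of
$\ln2$. The $u^n$ coefficients of $A_2$, $A_3$ and $\pi u\tan\pi u$ are
polynomials in zeta values of weight $n$. By eq.~\eqref{eq:can}, the $u^n$
coefficient of $\boldsymbol\Phi$ then has weight $n$, and that of each $f_i$ has
weight at most $n+2$. Equations~\eqref{eq:borel} and \eqref{eq:main} give the
following statement.

\medskip\noindent
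\emph{For every $n\ge0$, the $n_l^n$ terms of $R^V_{n+1}$ and $R^A_{n+1}$ at
$\mu=m_t$ are finite sums of harmonic polylogarithms of $\beta$, multiplied by
zeta values, powers of $\ln2$ and rational functions of $\beta$. The total weight
is at most $n+2$. In particular, no elliptic function appears at any order.}

\subsection{Explicit result through N$^3$LO}
\label{sec:n3lo}

We use $A_2=1+2\zeta_2u^2+2\zeta_3u^3+\dots$ and
$A_3=1-6\zeta_2u^2-18\zeta_3u^3+\dots$. Iteration of eq.~\eqref{eq:de} gives
$f_i=\sum_nu^nf_i^{(n)}$ to the orders needed:
\begin{align}
f_1&=1-uJ_4+u^2\big(J_{44}-3J_{11}-\pi^2\big)+\dots,\nn\\
f_2&=J_1-uJ_{14}+u^2\big(J_{144}-3J_{111}-\pi^2J_1\big)+\dots,\nn\\
f_3&=J_{21}-uJ_{214}+\dots,\nn\\
f_4&=2uJ_{11}+u^2\big(J_{121}-2J_{114}\big)+\dots,\nn\\
f_6&=-J_4+u\big(J_{44}-J_{11}-\tfrac43\pi^2\big)
+u^2\big(3J_{411}+J_{114}-J_{444}+\pi^2J_4-20\zeta_3\big)+\dots,\nn\\
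f_5^{(0)}&=\pi^2+J_{14}-J_{41},\nn\\
f_5^{(1)}&=J_{111}-J_{144}+J_{414}-J_{314}+2J_{331}
+\pi^2\big(\tfrac43J_1-J_3\big),\nn\\
f_5^{(2)}&=J_{1444}-3J_{1411}-J_{1114}-J_{4144}+3J_{4111}+J_{3144}-J_{3111}
-J_{3314}-2J_{3331}\nn\\
&\quad+\pi^2\big(J_{41}-J_{14}-\tfrac43J_{31}+J_{33}\big)+20\zeta_3J_1
+\tfrac13\pi^4 .
\end{align}
Write eq.~\eqref{eq:main} as $\B=2\sum_{i=1}^6c_if_i$, with
$c_i=\sum_ku^kc_i^{(k)}$. For both currents
\begin{equation}
c_4=\big(3+\tfrac32u+\tfrac34u^2+\dots\big)\,\theta R_0,\qquad
c_6=\big(2+4u+2u^2+\dots\big)R_0 .
\end{equation}
The other coefficients are listed in table~\ref{tab}. The four-loop result is
\begin{equation}
R_3\Big|_{n_l^2}=\frac{C_FT_F^2n_l^2}{36}
\Big[2\B_2+2L_m\B_1+L_m^2\B_0\Big],\qquad
\B_n=2\sum_{i=1}^6\sum_{k=0}^nc_i^{(k)}f_i^{(n-k)} .
\label{eq:n3lo}
\end{equation}
Its part of weight four is
$\frac29C_FT_F^2n_l^2\,\rho\,(1-2x)f_5^{(2)}$.

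\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{lllll}
\toprule
&&$u^0$&$u^1$&$u^2$\\
\midrule
$V$&$c_1/\beta$&$\frac32+9x$&$\frac{23}4+\frac{29}2x$&$\frac{27}2+\frac{35}2x$\\
&$c_2$&$6-4x-14x^2$&$15+14x-59x^2$&$\frac{35}2+8x-59x^2$\\
&$c_3$&$0$&$2-4x-22x^2$&$\frac{11}2+8x-18x^2$\\
&$c_5$&$2-8x^2$&$\beta^2(3+4x)$&$\beta^2(\frac72+2x)$\\
\midrule
$A$&$c_1/\beta$&$\frac32-18x+6x^2$&$\frac{23}4-\frac{79}2x+14x^2$
 &$\frac{27}2-\frac{271}4x+\frac{45}2x^2$\\
&$c_2$&$6-22x+10x^2+12x^3$&$15-103x+113x^2+4x^3$
 &$\frac{35}2-\frac{263}2x+161x^2-11x^3$\\
&$c_3$&$0$&$2-16x+26x^2$&$\frac{11}2-43x+34x^2$\\
&$c_5$&$\beta^2(2-4x)$&$\beta^2(3-4x)$&$\beta^2(\frac72-6x)$\\
\bottomrule
\end{tabular}
\caption{Taylor coefficients in $u$ of the factors $c_i$ in
eq.~\eqref{eq:n3lo}.}
\label{tab}
\end{table}

At lowest order the same formulas give
\[
R_1^V=C_F\Big[(1-4x^2)f_5^{(0)}-R_0^VJ_4+(3-2x-7x^2)J_1+\tfrac34(1+6x)\beta\Big].
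\]
With $p=(1-\beta)/(1+\beta)$ one has
$f_5^{(0)}=8\,{\rm Li}_2(p)+4\,{\rm Li}_2(-p)+[4\ln(1-p)+2\ln(1+p)]\ln p$.
This is Schwinger's result, as quoted in eq.~(41) of ref.~\cite{HKT}.

\section{Asymptotic expansion}
\label{sec:exp}

Near the threshold the solution separates into three parts. The Coulomb part is
exactly $f_5=\frac{\pi\tan\pi u}{u}(z-4)^{-u}$, with the other $f_i$ equal to
zero. The hard part has $f_6=-A_2/u$ and
$f_5=2A_2\beta/[u(1+2u)]+O(\beta^3)$. The real-emission part is proportional to
$A_3$. For this part, eqs.~\eqref{eq:T} and \eqref{eq:K} give
\[
\hat T\sim-\frac{\hat E}{2(1-2u)},\qquad
\hat K\sim-\frac{\theta\hat E}{4u(1-2u)} .
\]
These leading terms cancel in eq.~\eqref{eq:Fred} for both currents, so real
emission enters $\B/R_0$ only at order $\beta^{2-4u}$. Up to terms of order
$\beta^2$ times logarithms,
\begin{align}
\frac{\B^V}{R_0^V}&=\frac{2\pi\tan\pi u}{u\,(z-4)^{u}}
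\Big[\frac1\beta+\frac{3+5u}{3u_1}\,\beta\Big]
-\frac{8A_2(4+3u)}{u_2(1+2u)},\nn\\
\frac{\B^A}{R_0^A}&=\frac{2\pi\tan\pi u}{u\,(z-4)^{u}}
\Big[\frac{1+u}{u_1}\Big(\frac1\beta+\beta\Big)-\frac{2u}{u_2}\,\beta\Big]
-\frac{8A_2(2-3u^2)}{u_1u_2(1+2u)} .
\end{align}
At NNLO this reproduces all $C_Fn_l$ terms of order $1/\beta$, $\beta^0$ and
$\beta$ given in ref.~\cite{CWW}, for both currents. At N$^3$LO, with
$L_\beta=L_m-\ln(z-4)$, the coefficients of $C_FT_F^2n_l^2$ in $R_3/R_0$ are
\begin{align}
V:&\quad\frac{\pi^2}{18\beta}\Big[L_\beta^2+\frac{2\pi^2}3\Big]
-\frac49\Big[\Big(L_m-\frac34\Big)^2+\frac{59}{16}+\frac{2\pi^2}3\Big]+\dots,\nn\\
A:&\quad\frac{\pi^2}{18\beta}\Big[(L_\beta+2)^2+\frac{2\pi^2}3\Big]
-\frac29\Big[\Big(L_m-\frac12\Big)^2+\frac94+\frac{2\pi^2}3\Big]+\dots .
\end{align}
At $\mu=m_t$ the $\beta^0$ terms are twice $-\frac{163}{162}-\frac{4\pi^2}{27}$
and twice $-\frac{65}{162}-\frac{2\pi^2}{27}$. These are the $n_l^2$ parts of the
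three-loop matching coefficients of the two currents to non-relativistic QCD
\cite{EFLSS}, as they must be.

At high energies eq.~\eqref{eq:G} gives
\[
f_3=z^{-u}\big[1+2x(1+D)(D-u)^2+\dots\big]\mathcal P ,
\]
where $\mathcal P$ is a quadratic polynomial in $\ln z$ and $D=d/d\ln z$ acts on
$\mathcal P$ only. The triple pole of $G_j$ at $j=-u$ fixes
$D^2\mathcal P=\sigma$, where $\sigma=\sin(\pi u)/(\pi u)$. For $0<u<\frac12$ we
expand $1/\beta=\sum_j\binom{2j}{j}z^{-j}$ and find
\begin{equation}
f_4(\infty)=\frac u2\sum_{j\ge0}\binom{2j}{j}(2j+u)G_j=\frac{A_2}{u}.
\end{equation}
The series is Dougall's very-well-poised ${}_5F_4(1)$ \cite{Bailey} with
parameters $(a;b,c,d)=(u;u,u,\frac12)$. Thus $\hat T$ vanishes at infinity, as
power counting requires. This tests the ratio $A_3/A_2$ to all orders in $u$.

The differential equations now give
\begin{align*}
f_4&=\frac{A_2}{u}+z^{-u}\Big(u-D-\frac{D^2}{u}\Big)\mathcal P+\dots,\qquad
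2\hat U=x\,z^{-u}\frac{2D}{1+u-D}\,\mathcal P+\dots,\\
f_5&=z^{-u}\Big[-\frac{u\sigma}{2}\,C(u)(1+4ux)
+x\,\frac{2D}{(1-D)(1+u-D)}\,\mathcal P+\dots\Big].
\end{align*}
For the constant in $f_5$ we have used the massless limit of the kite integral,
$K\to C(u)(-z)^{-1-u}$ with $C(u)=8\sum_{k\ge1}(-1)^{k+1}k/(k^2-u^2)^2$
\cite{Kazakov}. In eq.~\eqref{eq:main} the terms with $\mathcal P$ and
$D\mathcal P$ cancel, and
\begin{align}
\frac{\B^V}{R_0^V}&=\B_\infty+x\,\frac{72\,\sigma z^{-u}}{(1-u^2)u_2}+\dots,\nn\\
\frac{\B^A}{R_0^A}&=\B_\infty
+x\Big\{\frac{72}{uu_2}\Big[A_2-\frac{\sigma z^{-u}}{1-u^2}\Big]
+u(5-u)\B_\infty\Big\}+\dots,
\end{align}
where
\begin{equation}
\B_\infty=\frac{4\sigma z^{-u}}{u_1u_2}\Big[\frac{2(3-2u)}{u_1^2u_2^2}-uC(u)\Big]
=\frac{32\,\sigma z^{-u}}{u_2}\sum_{k\ge2}\frac{(-1)^kk}{(k^2-u_1^2)^2}.
\end{equation}
The second form follows by partial fractions. It is the all-order massless
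result of refs.~\cite{Beneke93,Broadhurst}. At NNLO the terms of order $x$ agree
with the $C_Fn_l$ terms of ref.~\cite{CWW} for both currents. At N$^3$LO, with
$C_F=\frac43$, $T_F=\frac12$ and $\mu^2=s$,
\begin{equation}
R_3^V\Big|_{n_l^2}=n_l^2\Big[\frac{151}{162}-\frac{19}{27}\zeta_3-\frac{\pi^2}{108}
+\Big(\frac{125}{54}-\frac{\pi^2}{9}\Big)x+\dots\Big].
\end{equation}
This agrees with the imaginary part of eqs.~(4.6) and (4.7) of ref.~\cite{CS}.

\section{Moments}
\label{sec:mom}

The reduction also determines all moments. The terms dropped in
eq.~\eqref{eq:Fred} are at most linear in $z$. For $n\ge1$ the dispersion
relation therefore gives
\begin{equation}
\int_4^\infty\frac{dz}{z^{n+1}}\,\B(z,u)=-F_{n+1}+2n\,\delta_m\,\mathcal M_n,
\qquad \mathcal M_n=\int_4^\infty\frac{dz}{z^{n+1}}R_0 ,
\end{equation}
with $F_{n+1}$ read off from eq.~\eqref{eq:Fred}. The coefficients $S_j$ are
given by eq.~\eqref{eq:Sj}, and eqs.~\eqref{eq:T} and \eqref{eq:K} become
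\begin{align}
2(2j+1)T_j&=(j-1)T_{j-1}+(2j+u)S_j, && j\ge1,\nn\\
4(j+1)K_j&=(j+u)K_{j-1}-2u_1T_j+\frac2u(j+1)(j+2)S_{j+1}, && j\ge0 .
\end{align}
They start from $K_{-1}=0$ and $T_0=-\frac12u_1S_0$. The value of $T_0$ follows
from $T=I_{0210}$ at $q=0$ and eq.~\eqref{eq:dim} below. These two first-order
recurrences replace the separate calculation for each $n$ in
refs.~\cite{GS,BMR}.

They also allow exact tests far from $u=0$. For the vector current they give
\begin{equation}
F_2\Big|_{u=1/2}=\frac{359\,\pi^2}{3072},\qquad
F_3\Big|_{u=1/2}=\frac{33251\,\pi^2}{2^{20}},\qquad
\frac{F_2}{\Gamma(u)\Gamma(1-u)}\bigg|_{u=3}=-\frac{233}{1890}.
\end{equation}
The quantity $-C_FF_{n+1}/\mathcal M_n$, with $\mathcal M_1=\frac15$ and
$\mathcal M_2=\frac3{140}$, corresponds to the first term in eq.~(24) of
ref.~\cite{GS}. All three values agree with that formula.

\section{Conclusion}
\label{sec:con}

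We have carried the analytic calculation of the $e^+e^-\to t\bar t$ cross section
beyond NNLO for the leading power of $n_l$. Equation~\eqref{eq:main} gives these
terms at every order and every energy above threshold, for the vector and
axial-vector couplings of the top quark. They are harmonic polylogarithms at all
orders, and the N$^3$LO term is written out in eq.~\eqref{eq:n3lo}. The result
reproduces the known threshold, high-energy and low-moment results with which we
compared it. It applies equally to charm and bottom production.

This is one colour structure at each order. The remaining N$^3$LO structures are
still known over the full energy range only through the series of
ref.~\cite{CGHLM}. Top pairs radiated from primary light quarks, which are
numerically negligible at NNLO \cite{CWW}, are also outside our calculation. We
have not carried out a numerical study.

\appendix
\section{Reduction identities}
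\label{app}

We first work at fixed $t$, with $\theta_t=t\,\partial/\partial t$. Define
\begin{gather*}
\bar U=I_{1210},\qquad S'=I_{0210}=I_{0120},\qquad K'=I_{2111},\\
M=\frac1z(\theta+1)S,\qquad \bar M=\frac1t(\theta_t+1)S .
\end{gather*}
Every identity has a mirror image under $z\leftrightarrow t$,
$U\leftrightarrow\bar U$, $M\leftrightarrow\bar M$. Dimensional analysis gives
\begin{equation}
2S'\simeq(\theta+\theta_t)S,\quad W+U+\bar U=(\theta+\theta_t+1)T,\quad
4K'=(\theta+\theta_t+2)K .
\label{eq:dim}
\end{equation}
From $q\cdot\partial_qD_2=D_2-D_1-z$ and $q\cdot\partial_qD_4=D_4-D_3-z$ we get
\begin{equation}
(2\theta+1)S=I_{-1,2,1,0}+zS',\quad (2\theta+1)T=S'+z\bar U,\quad
(\theta+1)K=U+zK' .
\label{eq:der}
\end{equation}
The average over the direction of $q$ is
$\langle1/D_2\rangle=2/(a+\sqrt{a^2-4l^2z})$, with $a=D_1-z$. Differentiation with
respect to $a$ yields
\[
\big[D_1^2+2zD_1+z(z-4)\big]\langle1/D_2^2\rangle=2-(D_1-z)\langle1/D_2\rangle .
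\]
We divide by $D_1D_3$, integrate over $l$ and use the first of
eqs.~\eqref{eq:der}. This gives
\begin{equation}
(z-4)\bar U\simeq T-S'-2M .
\label{eq:ang}
\end{equation}
Together with eqs.~\eqref{eq:dim} and \eqref{eq:der}, it implies
\begin{gather}
\big[(4-z)\theta+2\big]T\simeq(2\theta+\theta_t+1)S,\qquad
\big[4(\theta+1)-z(\theta+\theta_t+2)\big]K=4U,\label{eq:A1}\\
2\bar U\simeq\theta T+M,\qquad 2U\simeq\theta_tT+\bar M,\qquad
2W\simeq(\theta+\theta_t+2)T-M-\bar M .\label{eq:A2}
\end{gather}
The last of eqs.~\eqref{eq:der} and its mirror image add up to
$(4-z-t)K'=U+\bar U$. Hence
\begin{equation}
(z+t-4)(\theta_t+1)K=(z-4)\bar U-tU\simeq-2\theta_tT-2M .
\label{eq:A3}
\end{equation}
Finally, $S$ is the average of a function of $(q-k)^2$. So
$\Box_qS=\Box_kS$, which reads $(\theta+1)M=(\theta_t+1)\bar M$.

We now integrate over $k$. Integration by parts in eq.~\eqref{eq:mellin} replaces
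$t^n\theta_t$ by $(u-1-n)\,t^n$. Thus $M=xE$, $u\bar M=(\theta+1)M=x\,\theta E$ and
$t\bar M=uS$. Equations~\eqref{eq:A1} and \eqref{eq:A2} become
eqs.~\eqref{eq:T} and \eqref{eq:K}. The mirror image of the first of
eqs.~\eqref{eq:A1}, eq.~\eqref{eq:A3}, and $t$ times eq.~\eqref{eq:A3} give in turn
\begin{align}
u_2\,tT&\simeq2(1-2u)T+(\theta+2u-1)S,\label{eq:tT}\\
u_1\,tK&\simeq u(z-4)K-2u_1T+2xE,\label{eq:tK}\\
u_2\,t^2K&\simeq u_1(4-z)\,tK-2u_2\,tT+2\,tM .\label{eq:ttK}
\end{align}

For the sunrise terms put $N=j+u-1$ and $\tau_j=2(2N+1)S_j/(N^3-N)$. Since
$tS(u)=-S(u-1)$, eq.~\eqref{eq:Sj} gives
\begin{equation}
S_{j-1}=j(j+1)\tau_j,\qquad (tS)_j=-uu_1\tau_j,\qquad
(tM)_j=-\frac{uu_1}{j+1}S_j .
\label{eq:tau}
\end{equation}
Comparison of Taylor coefficients then shows that
\begin{equation}
u_2\,tM\simeq\beta^2(\theta-u_1)E+(2u-1-2x)E+(2-6u+3u^2)S .
\label{eq:tM}
\end{equation}
Equation~\eqref{eq:A2} gives $2W\simeq(\theta+u+1)(T-M/u)$ and
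$2\,tW\simeq(\theta+u)\,tT-tM-uS$. With eqs.~\eqref{eq:tT} and \eqref{eq:tM} these
combine to
\begin{equation}
u_2(2+t)W\simeq\big[3u_1\theta+2+2u-3u^2\big]T
-\frac xu\big[(2-3u)\theta+3uu_1\big]E .
\label{eq:W}
\end{equation}

For $Y$ we apply $q\cdot(\partial_k-\partial_l)$ to $(-k^2)^{-u}/(D_1D_2D_3)$ and
integrate over both loop momenta. The result is
\[
uY\simeq t(S'+z\bar U-zW)=t\big[(2\theta+1)T-zW\big].
\]
By eqs.~\eqref{eq:A1} and \eqref{eq:A2}, this is
$2uY\simeq-uz\,tT+(3\theta+u)\,tS+uzS$. We insert eqs.~\eqref{eq:tT} and
\eqref{eq:tau} and use $j(j+1)(j+3u-4)+u_1u_2(3j+u)=N^3-N$, which gives
\begin{equation}
u_2Y\simeq-(1-2u)zT-2E+(3-2u)S .
\label{eq:Y}
\end{equation}
Equations~\eqref{eq:tT}--\eqref{eq:ttK} and \eqref{eq:Y} imply
\begin{align}
-2t^2K-8\,tT-4Y+4S\simeq\frac{2}{u_2}\Big[&u(z-4)^2K+2(2-uz)T\nn\\
&+4(1-2x)E+2u_1S-2\,tM\Big].
\end{align}
Substituting this relation and eqs.~\eqref{eq:tK}, \eqref{eq:tM}, \eqref{eq:W} and
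\eqref{eq:Y} into eq.~\eqref{eq:F} gives eq.~\eqref{eq:Fred}.

\end{document}
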